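\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf ORDERING TIMES FOR CONSERVED VECTOR FIELDS}\\
\bigskip
{\bf ABSTRACT}
\end{center}
We bound the time that a conserved $O(n)$ field, $n\ge4$, needs to order in a box of side $R$ in $d=2$ or $3$ dimensions. For conservation exponents $d-2<\mu\le2$ and arbitrarily weak noise, every initial state of bounded energy density orders within a time $R^{2+\mu}$, up to logarithms of $R$ and of the noise strength. Some states need a time of order $R^{2+\mu}$. This establishes the dynamic exponent $z=2+\mu$ in its finite-size form, including $z=4$ for model B, without the scaling hypothesis or Porod's law.

\bigskip

After a quench into an ordered phase, order spreads over a length that grows as $L(t)\sim t^{1/z}$. Bray and Rutenberg \cite{BR} obtained $z$ for a large class of systems by balancing the decay of the energy against the dissipation. For a vector field with $n>2$ components, short-range forces and mobility $k^\mu$, they found $z=2+\mu$. Their argument assumes that one-time and two-time correlations scale with a single length, and it uses a Porod form for the short-distance structure. A growth law says both that ordering cannot be too fast and that it does not stall. The second claim is the delicate one, because the equation of motion has stationary solutions of arbitrarily long and of microscopic wavelength. The scaling hypothesis excludes these from the start.

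In this Letter we prove that ordering does not stall for conserved fields with $n\ge4$, and we obtain the predicted exponent for the time needed to order a finite box. We show that a slowly moving state is either ordered or unstable. Weak noise drives an unstable state away, and its departure dissipates energy at the rate that the growth law requires.

Table 1 collects the results. The value $z=4$ for $\mu=2$ also follows from renormalization group arguments \cite{Bray89}. Scaling is a real assumption here: it fails at $n=\infty$ \cite{CZ}, and its recovery at finite $n$ has been derived only within an approximate closure \cite{BH}, which has itself been questioned \cite{DR}. The rigorous method of Kohn and Otto \cite{KO} and its refinements \cite{CNO} limit how fast a conserved system can coarsen, in a time-averaged sense. Bounds in the other direction exist for special situations, such as a mean-field droplet model \cite{Conlon} or the relaxation of one nearly flat interface \cite{DGS}. We know of no earlier bound of that kind, with the predicted exponent, for a conserved field started from an arbitrary state. Our bound is sharp when the ordered length approaches the box size. It does not give $L(t)$ in an infinite system.

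\begin{table}[h]
\centering
\begin{tabular}{|l|ccc|}\hline
 & scaling \cite{BR} & every initial state & slowest state\\ \hline
$d=3$, $1<\mu\le2$ & $R^{2+\mu}$ & $\le CR^{2+\mu}\Gamma^4$ & $\ge cR^{2+\mu}$\\
$d=2$, $0<\mu<2$ & $R^{2+\mu}$ & $\le CR^{2+\mu}\Gamma^4$ & $\ge cR^{2+\mu}$\\
$d=2$, $\mu=2$ & $R^4$ & $\le CR^4\Gamma^4(\ln R)^8$ & $\ge cR^4$\\ \hline
\end{tabular}
\caption{The ordering time in a box of side $R$, for $n\ge4$. The noise strength $T$ enters through $\Gamma=\ln(1/T)$.}
\end{table}

We take $d\in\{2,3\}$, $n\ge4$ and $d-2<\mu\le2$, and write $s=\mu/2$ and $z=2+\mu$. The field $\phi(x)\in\mathbb R^n$ is antiperiodic in $x_1$ and periodic in the other coordinates, over a distance $R$. This twisted boundary condition removes the mode $k=0$, and corresponds to zero magnetization in a doubled periodic box. Let $\Lambda=(-\Delta)^{1/2}$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product on the box, and $\|v\|_{\pm s}=\|\Lambda^{\pm s}v\|$. The energy, the chemical potential and the second variation are
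\begin{gather}
H=\int\left(\tfrac12|\nabla\phi|^2+\tfrac14\xi^2w^2\right),\qquad
w=\frac{|\phi|^2-1}{\xi^2},\qquad m=-\Delta\phi+w\phi,\nonumber\\
Q(v)=\int\left(|\nabla v|^2+w|v|^2+2\xi^{-2}(\phi\cdot v)^2\right).
\end{gather}
The core size is $\xi=1$, except where we change the unit of length. The equation of motion is
\begin{equation}\label{eom}
d\phi=-\Lambda^\mu m\,dt+dZ,\qquad Z=\sqrt{2T}\,\Lambda^s(1-\Delta)^{-5}\mathcal B(t),
\end{equation}
where $\mathcal B$ is a cylindrical Wiener process. This is thermal noise, cut off smoothly at the core scale. We take $\phi(0)\in H^5$. The cubic term is subcritical, so standard parabolic theory (cf.\ \cite{DPD}) gives a unique solution for as long as $H$ is bounded. It is continuous in $H^5$, and $\phi-Z$ is differentiable in $H^1$.

For $n>2$ the energy density $\epsilon=H/R^d$ plays the role of $L^{-2}$ \cite{BR}. We therefore define the passage time
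\begin{equation}
t(b)=\inf\{t:\ \epsilon(t)\le C_0/b^2\},\qquad 1\le b\le R,
\end{equation}
where $C_0=C_0(d,n,\mu)$ is fixed below. At that time the mean of $|\phi(x+x')-\phi(x)|^2$ is at most $2C_0|x'|^2/b^2$, and the mean of $w^2$ is at most $4C_0/b^2$. The field is thus ordered over distances of order $b$. We call $t(R)$ the ordering time. Put $\Gamma=\ln(1/T)$, and let $\kappa=\ln R$ if $d=\mu=2$ and $\kappa=1$ otherwise.

\medskip\noindent
{\bf Theorem.} {\em There are constants $k_0,c_0>0$ with the following property. Let $\epsilon(0)\le A$, let $R$ be large, and let $0<T\le R^{-k_0}$. Then, with probability at least $1-T^{1/5}$,
\begin{equation}\label{upper}
t(b)\le C\kappa^8\Gamma^4\,R^d\,b^{z-d}\qquad\text{for all }1\le b\le R.
\end{equation}
If $\|\phi(0)\|_{-s}\le c_0R^{s+d/2}$, then on the same event
\begin{equation}\label{lower}
t(R)\ge\frac{cR^{d+\mu}}{H(0)+1},\qquad
\max_{1\le b\le R}\frac{t(b)}{b^2}\ge\frac{cR^\mu}{(\ln R)^2}.
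\end{equation}
The constants depend only on $d,n,\mu$ and $A$.}

\medskip
The main result is (\ref{upper}). The bounds (\ref{lower}) follow the idea of \cite{KO}.

We begin with the energy balance. The dissipation rate is $D=\|m\|_s^2$. We call a quantity negligible if it is at most $T^{1/3}(R\Gamma)^C$ for a fixed $C$. For large $k_0$, such a quantity is below $T^{1/4}$. By Doob's inequality, the event
\begin{equation}\label{good}
\|Z(t)\|_{H^6}\le T^{1/3}\quad\text{for all }t\le t_*=R^5\Gamma^{12}
\end{equation}
fails with probability at most $CT^{1/3}R^dt_*\le T^{1/4}$. Put $y=\phi-Z$ and $g=m(\phi)-m(y)$. Then $\partial_ty=-\Lambda^\mu m$, so
\[
\|\partial_ty\|_{-s}^2=D,\qquad dH(y)/dt\le-\tfrac12D+\tfrac12\|g\|_s^2 .
\]
Pairing $m$ with $-\Delta\phi$ gives $\int|\phi|^2|\nabla\phi|^2\le\frac14\|m\|^2+2H\le R^2D+2H$. Expanding the cubic term in $g$, we find on the event (\ref{good}) that
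\[
\|g\|_{H^1}^2\le CT^{2/3}(R^2D+R^d+H),\qquad |H(\phi)-H(y)|\le CT^{1/3}(R^d+H).
\]
It follows that $H\le(A+1)R^d$ up to time $t_*$, and that
\begin{equation}\label{balance}
H(t_2)+\tfrac14\int_{t_1}^{t_2}D\,dt\le H(t_1)+T^{1/4},\qquad t_1\le t_2\le t_*.
\end{equation}

We shall examine the field on a scale $r\in[1,R]$, measuring lengths in units of $r$ and times in units of $r^z$. The drift in (\ref{eom}) keeps its form, with $\xi=1/r$ and a box of side $\ell=R/r$. The units of $H$ and $D$ are $r^{d-2}$ and $r^{d-2-z}$. We need estimates that are uniform both in $\xi$ and in $\ell\ge1$.

Fix a finite $q>d$ with $q(d-\mu)<2d$, which is possible because $\mu>d-2$. For periodic or antiperiodic $f$, let $|f|_q$ be the supremum of its $L^q$ norms over unit cubes. Let $\|f\|_{1,\infty}=\sup|f|+\sup|\nabla f|$, and
\[
\|f\|_Y=\inf_{f=f_1+f_2}\left(|f_1|_q+|\nabla f_1|_q+\|f_2\|_{H^s}\right).
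\]
We use the inequalities
\begin{gather}
|f|_q\le C\|f\|_Y,\qquad \|fv\|_Y\le C\|f\|_Y\|v\|_{1,\infty},\qquad
\int|f||v|^2\le C|f|_q\|v\|\,\|v\|_{H^1},\label{Y1}\\
\|fv\|_s\le C\|f\|_Y\left(\|v\|_{H^1}+\|v\|_{1,\infty}\right),\label{Y2}\\
\|a\|_Y\le C\kappa^{1/2}\|a\|_s\qquad\text{for antiperiodic $a$ and $\ell\le R$}.\label{Y3}
\end{gather}
The first two lines follow from the H\"older and Sobolev inequalities on unit cubes, since Lipschitz functions are bounded multipliers on $H^s$. For (\ref{Y3}), put the modes with $|k|>1$ into $f_2$, and bound the rest pointwise using $\ell^{-d}\sum_{|k|\le1}|k|^{-\mu}\le C\kappa$. Combining (\ref{Y1}) with $\|v\|^{1+s}\le\|\nabla v\|^s\|v\|_{-s}$, we see that a bound on $|W|_q$ implies
\begin{equation}\label{garding}
\int\left(|\nabla v|^2+W|v|^2\right)\ge\tfrac12\|v\|_{H^1}^2-C\|v\|_{-s}^2 .
\end{equation}

We call a field $U$ $K$-regular if $\|U\|_{1,\infty}\le K$, $\xi\le K$, and $|U|^2+\xi^2\ge1/K$ everywhere. For such a field the operator
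\[
\mathcal M_U=-\tfrac12\xi^2\Delta+|U|^2+\xi^2
\]
has an inverse that is bounded, uniformly in $\xi$ and $\ell$, in the norms $|\cdot|_q$ and $\|\cdot\|_Y$. Indeed, the maximum principle gives $|\mathcal M_U^{-1}f|\le(K^{-1}-\frac12\xi^2\Delta)^{-1}|f|$, and the right side is a convolution with a positive kernel of mass $K$. This gives the bounds in $|\cdot|_q$ and $L^2$. Differentiating the equation gives the same bounds for gradients, and interpolation gives the bound in $H^s$. We draw two consequences, with constants depending on $K$.

\medskip\noindent
{\bf (A)} {\em Let $\phi$ be $K$-regular. If $|m|_q\le K$, then $|w|_q+|\nabla^2\phi|_q\le C$. If $\|m\|_Y\le K$, then also $\|w\|_Y+\|\Delta\phi\|_Y\le C$.}

\medskip
To see this, use the identity $\mathcal M_\phi w=\phi\cdot m-|\nabla\phi|^2+|\phi|^2-1$. It bounds $|w|_q$. The interior $L^q$ estimate for $\Delta\phi=w\phi-m$ then bounds $|\nabla^2\phi|_q$. Under the second hypothesis the right side of the identity is now bounded in $Y$, and so are $w$ and $\Delta\phi$.

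\medskip\noindent
{\bf (B)} {\em Let $U$ be $K$-regular, with $\|\Delta U\|_Y\le K$ and $\|W\|_Y\le K$. If $p=2\xi^{-2}U\cdot v$ and $a=-\Delta v+Wv+pU$, then}
\[
\|v\|_{1,\infty}+\|p\|_Y\le C\left(\|a\|_Y+\|v\|_{-s}\right).
\]

Here the identity is
\[
\mathcal M_Up=U\cdot a-2\nabla U\cdot\nabla v-v\cdot\Delta U+(2-W)\,U\cdot v .
\]
It bounds $|p|_q$, and then $|\nabla^2v|_q$, by $C(|a|_q+\|v\|_{1,\infty})$. Since $q>d$, interpolation on unit cubes gives $\|v\|_{1,\infty}\le\eta|\nabla^2v|_q+C_\eta\|v\|_{-s}$ for any $\eta>0$. This allows us to absorb $\|v\|_{1,\infty}$. The identity then bounds $p$ in $Y$.

We next show that a slow state cannot have structure on scales shorter than those on which it is stable. This is the only step that needs $n\ge4$.

\medskip\noindent
{\bf (C)} {\em There is a constant $K_0$ such that $\phi$ is $K_0$-regular whenever $\xi\le1$, $|m|_q\le1$, and $Q(v)\ge-\|v\|^2$ for all $v$.}

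\medskip
Kato's inequality gives $(1-\Delta)(|\phi|-1)_+\le|m|$, so $|\phi|\le C$. The interior estimate on cubes of side $\xi$ then gives $|\nabla\phi|\le C/\xi$. Also, any bound $|\nabla\phi|\le K$ with $K\ge1$ forces $|\phi|^2+\xi^2\ge c(K)$. For if $|\phi|<1/4$ at some point, then $|\phi|\le1/2$ on a ball of radius $1/(4K)$. On that ball the potential in $Q$ is at most $-1/(4\xi^2)$, and a bump function violates $Q(v)\ge-\|v\|^2$ unless $\xi\ge c(K)$. It remains to bound the gradient.

Suppose that $\sup|\nabla\phi|\to\infty$ along a sequence of such fields. Center each field at a maximum of $|\nabla\phi|$, and magnify it so that this maximum is 1. The new core sizes are bounded, the new $|m|_q$ tend to zero, and $Q(v)\ge-o(1)\|v\|^2$. The fields are uniformly regular. By (A), a subsequence converges locally in $C^1$, with $-w$ converging weakly to some $V$. The limit is a nonconstant solution on $\mathbb R^d$ of
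\begin{equation}\label{entire}
\Delta\phi=-V\phi,\qquad \chi:=1-|\phi|^2=\xi^2V,\qquad \xi\ge0 .
\end{equation}
It is smooth and satisfies $|\nabla\phi|^2\le V$. For $\xi=0$ this is an equality. For $\xi>0$ it is the theorem \cite{Smyrnelis} that entire solutions of $\Delta u=(|u|^2-1)u$ obey $|\nabla u|^2\le1-|u|^2$.

Now let $\zeta$ be smooth with compact support, and test $Q$ with the $n$ columns of $\zeta P$, where $P=I-\phi\phi^{\sf T}$. These are the variations used by Xin for harmonic maps into spheres \cite{Xin}. Summing and passing to the limit gives
\[
0\le\int\left(|\nabla(\zeta P)|^2-V\zeta^2|P|^2+2\chi V|\phi|^2\zeta^2\right).
\]
We have $|P|^2=n-1+\chi^2$ and $|\nabla P|^2=2|\phi|^2|\nabla\phi|^2+2|\phi\cdot\nabla\phi|^2$. We integrate the cross term $\zeta\nabla\zeta\cdot\nabla\chi^2$ by parts, using $\Delta\chi=2V|\phi|^2-2|\nabla\phi|^2$. The inequality becomes
\[
0\le\int(n-1+\chi^2)\left(|\nabla\zeta|^2-V\zeta^2\right)+2\int\zeta^2\left(|\nabla\phi|^2-|\phi\cdot\nabla\phi|^2\right).
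\]
Since $|\nabla\phi|^2\le V$ and $0\le\chi\le1$, this yields
\begin{equation}\label{hardy}
\int V\zeta^2\le\frac n{n-3}\int|\nabla\zeta|^2\le4\int|\nabla\zeta|^2 .
\end{equation}
For $d=2$, logarithmic cutoffs give $V=0$. The limit is then constant, a contradiction.

For $d=3$ we adapt the tangent-map argument for stable harmonic maps \cite{SU,LW06}; see \cite{KS} for related Ginzburg--Landau results. Let $e=\frac12|\nabla\phi|^2+\frac14\xi^2V^2$, so that $e\le V$, and put $\Phi(\rho)=\rho^{-1}\int_{|x|<\rho}e$. The Pohozaev identity gives
\begin{equation}\label{mono}
\Phi'(\rho)\ge\rho^{-1}\int_{|x|=\rho}|\partial_\rho\phi|^2 .
\end{equation}
By (\ref{hardy}), $\Phi$ is bounded, so it increases to a positive limit. Differentiating (\ref{entire}) gives $\Delta e\ge|\phi|^2V^2-2V|\nabla\phi|^2\ge-32e^2$, as one sees by treating $|\phi|^2\ge1/2$ and $|\phi|^2<1/2$ separately. These are the hypotheses of the standard small-energy theory \cite{Schoen}, whose conclusion is the following. A subsequence of the fields $\phi(jx)$, $j\to\infty$, converges weakly in $H^1_{\rm loc}$ to a weakly harmonic map $\phi_\infty$ into the unit sphere. Outside a closed set $\Sigma$ of locally finite length the convergence is locally $C^1$, and the potential energy tends to zero.

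The limiting energy measure obeys the bound (\ref{hardy}). Compact sets of finite length in $\mathbb R^3$ have zero capacity \cite{EG}, so this measure gives no weight to $\Sigma$. Hence $\phi_\infty$ has energy $\Phi(\infty)>0$ in the unit ball. By (\ref{mono}), $\phi_\infty=\Omega(x/|x|)$, where $\Omega$ is a nonconstant weakly harmonic map from $S^2$ to $S^{n-1}$. Such a map is smooth \cite{Helein} and is a branched minimal surface of area at least $4\pi$. The mean of $|\nabla\Omega|^2$ over $S^2$ is therefore at least 2. But (\ref{hardy}) also holds with $|\nabla\phi_\infty|^2$ in place of $V$. Taking radial $\zeta$, and recalling that $\inf\int|\nabla\zeta|^2/\int\zeta^2|x|^{-2}=1/4$, we find that the same mean is at most 1. This contradiction proves (C).

We now fix
\begin{equation}\label{param}
\tau=C_1\kappa\Gamma,\qquad \delta=c_1(\kappa\tau)^{-4},
\end{equation}
where $C_1$ is large and $c_1$ is small. By (\ref{Y1}) and (\ref{Y3}), $D\le\delta$ implies $|m|_q\le1$. Statements (C) and (A) then bound the energy per unit volume. In the original units,
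\begin{equation}\label{static}
D\le\delta r^{d-2-z}\ \text{ and }\ Q\ge-r^{-2}\|\cdot\|^2
\quad\Longrightarrow\quad \epsilon\le C_0/r^2 .
\end{equation}
This defines $C_0$. A slow state with more energy is therefore unstable, and we now show that it cannot stay slow.

\medskip\noindent
{\bf (D)} {\em In the original units, suppose that at time zero the lowest $L^2$ eigenvalue of $Q$ is $-r^{-2}$, with $1\le r\le R$, and that $D\le\delta r^{d-2-z}$. Call a path quiet if, on the interval $[0,\tau r^z]$, we have $\|Z\|_{H^6}\le2T^{1/3}$ and the time average of $D$ is at most $\delta r^{d-2-z}$. The probability of a quiet path is at most $T$.}

\medskip
We shall compare two paths whose noises differ along an unstable direction, as Jin {\em et al.}\ did for gradient descent \cite{Jin}. Their argument uses a Lipschitz bound on the Hessian. That would cost powers of $r$ here, because the stiff term $\xi^{-2}(\phi\cdot v)^2$ rotates with $\phi$. We instead follow a Dirichlet quotient, as in proofs of backward uniqueness \cite{BT}. We work in the units of $r$, and a subscript 0 refers to time zero.

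A quiet path stays close to $\phi_0$, which is $K_0$-regular by (C). To prove this, consider the initial interval on which $\|\phi-\phi_0\|_{1,\infty}$ and $\kappa D$ are below a small constant. There $\phi$ is $2K_0$-regular, as is the midpoint of any two such fields, and both parts of (A) apply. In particular $\|\phi\|_{H^{2+s}}\le R^C$. Since $1+\mu\le2+s$, the field $u_2=\Lambda^\mu g$ is negligible in $H^1$. Put $u_1=\Lambda^\mu m(y)$, so that $\partial_ty=-u_1-u_2$. With $Q_y$ the second variation at $y$, (\ref{garding}) gives
\[
\frac d{dt}\|m(y)\|_s^2=-2Q_y(u_1+\tfrac12u_2)+\tfrac12Q_y(u_2)\le CD+\text{negligible}.
\]
Thus $D\le C\delta\tau$. The Cauchy--Schwarz inequality gives $\|y-\phi_0\|_{-s}\le\tau\delta^{1/2}$.

For any two fields, with bars denoting their averages and $v=\phi-\phi'$, we have the exact relations
\begin{equation}\label{diff}
m-m'=-\Delta v+\bar wv+(w-w')\bar\phi,\qquad w-w'=2\xi^{-2}\bar\phi\cdot v .
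\end{equation}
We may therefore apply (B) to the pair $\phi,\phi_0$. With (\ref{Y3}) and $\kappa\le\tau$, this gives
\begin{equation}\label{close}
D^{1/2}+\|\phi-\phi_0\|_{-s}+\|\phi-\phi_0\|_{1,\infty}+\|w-w_0\|_Y\le\gamma:=C\tau\delta^{1/2}.
\end{equation}
By (\ref{param}), $\gamma\kappa^2\tau$ is as small as we wish. The bounds that defined the initial interval are thus improved, and (\ref{close}) holds up to time $\tau$.

We next choose the unstable direction. Take a partition of unity $\sum\zeta_i^2=1$ on cubes of bounded size, with $\sum|\nabla\zeta_i|^2\le1/2$. If $f$ is a lowest eigenfunction of $Q_0$, then $\sum Q_0(\zeta_if)\le-\frac12\sum\|\zeta_if\|^2$. Some nonzero $v=\zeta_if$ therefore has $Q_0(v)\le-\frac12\|v\|^2$. By (\ref{Y3}) and duality, this localized field obeys $\|v\|_{-s}^2\le C\kappa\|v\|^2$. The minimum of $Q_0$ on $\|v\|_{-s}=1$ is thus at most $-c/\kappa$. The minimizer is bounded in $H^1$ by (\ref{garding}), and its Euler--Lagrange equation bounds its $H^2$ norm by $CR^2$. Discarding its modes with $|k|>R^{10}$ and normalizing, we obtain a trigonometric polynomial $\psi$ with
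\begin{equation}
\|\psi\|_{-s}=1,\qquad\|\psi\|_{H^1}\le C,\qquad Q_0(\psi)\le-4\lambda,\qquad\lambda=c/\kappa .
\end{equation}

Let $\theta=R^{-C_2}$, with $C_2$ large and fixed before $k_0$. Projecting the Gaussian process $Z$ on one Cameron--Martin direction, we write
\[
Z(t)=\tilde Z(t)+\alpha\min(t/\theta,1)\,\psi .
\]
Here $\alpha$ is Gaussian and independent of $\tilde Z$, with standard deviation at least $T^{1/2}R^{-C}$. Fix $\tilde Z$, and suppose that two values $\alpha\ne\alpha'$ give quiet paths $\phi$ and $\phi'$. We shall show that $|\alpha-\alpha'|\le T^2$. The conditional probability of a quiet path is then at most $T^{3/2}R^C\le T$, which proves (D).

Put $v=\phi-\phi'$. Let $U=(y+y')/2$, where each path has its own noise subtracted. Define
\begin{gather*}
p=2\xi^{-2}U\cdot v,\qquad a=-\Delta v+w_0v+pU,\\
F=\langle a,v\rangle,\qquad N=\|v\|_{-s}^2,\qquad\omega=-F/N .
\end{gather*}
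The potential $w_0$ is frozen, while the stiff direction $U$ moves with the paths.

For $t\le\theta$, write $v=(\alpha-\alpha')[(t/\theta)\psi+h]$. By (\ref{diff}), $m-m'=-\Delta v+Bv$ for a matrix field with $\|B\|_{1,\infty}\le CR^2$. Hence
\[
\partial_th=-\Lambda^\mu(-\Delta+B)\left[(t/\theta)\psi+h\right],\qquad h(0)=0 .
\]
Pairing with $-\Delta h$ gives $\frac d{dt}\|\nabla h\|^2\le R^C(\|\nabla h\|^2+1)$, so $\|h(\theta)\|_{H^1}\le R^C\theta^{1/2}$. Also $\|U(\theta)-\phi_0\|_{-s}\le\gamma\theta$. Both fields have bounded gradients, so $\sup|U(\theta)-\phi_0|\le C\theta^{2/7}$. For large $C_2$ we conclude that
\begin{equation}\label{start}
N(\theta)\ge\tfrac12|\alpha-\alpha'|^2,\qquad\omega(\theta)\ge2\lambda .
\end{equation}

For $t>\theta$ the noises cancel, and (\ref{diff}) gives $\partial_tv=-\Lambda^\mu(a+Mv)$, where
\[
M=\bar w-w_0+2\xi^{-2}\left(\bar\phi\bar\phi^{\sf T}-UU^{\sf T}\right).
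\]
The last term is negligible, so $\|M\|_Y\le C\gamma$ by (\ref{close}). Differentiating, we have
\[
\dot N=-2F-2\langle v,Mv\rangle,\qquad
\dot F=-2\|a\|_s^2-2\langle\Lambda^\mu a,Mv\rangle+2\langle\partial_tU,pv\rangle .
\]
Put $\tilde a=a+\omega\Lambda^{-\mu}v$, so that $\|\tilde a\|_s^2=\|a\|_s^2-\omega^2N$. The two equations combine to give
\begin{equation}\label{quot}
N\dot\omega=2\|\tilde a\|_s^2+2\langle\Lambda^\mu\tilde a,Mv\rangle-2\langle\partial_tU,pv\rangle .
\end{equation}
While $\omega>0$, (\ref{garding}) implies $\|v\|_{H^1}^2\le CN$ and $\omega\le C$. Write $S=\|\tilde a\|_s+N^{1/2}$. By (\ref{Y3}) and (B), $\|v\|_{1,\infty}+\|p\|_Y\le C\kappa^{1/2}S$. Then (\ref{Y2}) gives
\[
\|Mv\|_s\le C\gamma\kappa^{1/2}S,\qquad\|pv\|_s\le C\kappa S^2 .
\]
Since $\|\partial_tU\|_{-s}\le\gamma$, equation (\ref{quot}) yields
\[
N\dot\omega\ge2\|\tilde a\|_s^2-C\gamma\kappa S^2\ge-C\gamma\kappa N .
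\]
We choose $c_1$ so that $C\gamma\kappa\tau\le\lambda$. Then $\omega\ge\lambda$ up to time $\tau$. By (\ref{Y1}), $|\langle v,Mv\rangle|\le C\gamma N$, and hence $\dot N\ge\lambda N$. But $N(\tau)\le1$ by (\ref{close}). With $C_1$ chosen so that $\lambda\tau\ge5\Gamma$, (\ref{start}) forces $|\alpha-\alpha'|\le T^2$. This completes the proof of (D).

We now return to the original units and add up the dissipation. Let $b_j=\min(2^j,R)$ for $j\ge0$. Consider the stage from $t(b_{j-1})$ to $t(b_j)$, the first stage starting at time zero, and write $b=b_j$. At the start of the stage $H\le CR^db^{-2}$. We wait until $D\le\delta b^{d-2-z}$. If the stage is not yet over, (\ref{static}) shows that the lowest eigenvalue of $Q$ is below $-b^{-2}$. Since $w\ge-1$, it equals $-r^{-2}$ for some $r\in[1,b)$. Because $d-2-z<0$, (D) applies at this stopping time. We let the system run for a time $\tau r^z$, and then start waiting again.

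Each run lasts at least one unit of time, so at most $Ct_*\ln R$ runs start before $t_*$. By (D), the strong Markov property and (\ref{good}), with probability at least $1-T^{1/5}$ the noise is small and no run is quiet. Every waiting period and every completed run then has mean dissipation at least $\delta b^{d-2-z}$. By (\ref{balance}), the length of the stage is at most
\begin{equation}\label{stage}
\frac{CR^db^{-2}}{\delta b^{d-2-z}}+\tau b^z\le C\delta^{-1}R^db^{z-d}.
\end{equation}
As $z>d$, these lengths grow geometrically with $j$, and their sum is far below $t_*$. This proves (\ref{upper}).

For the lower bounds, note that at time $t(R)$ we have $\|\phi\|^2\ge R^d/2$ and $\|\nabla\phi\|^2\le2C_0R^{d-2}$. Hence
\[
\|\phi\|_{-s}\ge\|\phi\|^{1+s}\|\nabla\phi\|^{-s}\ge2c_0R^{s+d/2},
\]
which defines $c_0$. On the other hand, (\ref{balance}) gives
\[
\|\phi(t_2)-\phi(t_1)\|_{-s}\le2\left[(t_2-t_1)(H(t_1)+1)\right]^{1/2}+1 .
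\]
Taking $t_1=0$ and $t_2=t(R)$ gives the first bound in (\ref{lower}). Applying the inequality to each stage, of length $t_j$ say, gives
\begin{equation}\label{sum}
\sum_jt_j^{1/2}/b_j\ge cR^s .
\end{equation}
There are at most $C\ln R$ stages, and the second bound follows.

The entries of table 1 are now immediate. The upper bounds are (\ref{upper}) at $b=R$. For the lower bounds, start from the helix $(\cos kx_1,\sin kx_1,0,\dots,0)$, with $kR/\pi$ a large fixed odd integer. It meets the condition for (\ref{lower}) and has $H(0)\le CR^{d-2}$, so it needs a time $cR^z$ to order. If $T$ is a fixed power of $1/R$, the longest ordering time is therefore $R^{2+\mu}$ up to powers of $\ln R$.

The theorem also determines the exponent for a quench. A disordered initial state with bounded structure factor has mean $\|\phi(0)\|_{-s}^2\le C\kappa R^d$, so the condition for (\ref{lower}) holds with probability tending to one. Let $T$ again be a fixed power of $1/R$. Suppose only that the passage times follow some power law, in the weak sense that $t(b)\le b^{z'}R^{o(1)}$ for all $b$ and $t(R)\ge R^{z'-o(1)}$. Then (\ref{upper}) gives $z'\le2+\mu$, and (\ref{lower}) gives $z'\ge2+\mu$. The exponent of \cite{BR} thus follows from the existence of an exponent, with no assumption about correlation functions.

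For model B in two dimensions, one two-sided statement about the quench needs no assumption at all. During stage $j$ the energy density is comparable to $b_j^{-2}$. From (\ref{stage}), and from (\ref{sum}) with the Cauchy--Schwarz inequality,
\begin{equation}
\frac{cR^2}{\ln R}\le\int_0^{t(R)}\epsilon\,dt\le CR^2\,\Gamma^4(\ln R)^9 .
\end{equation}
Up to logarithms, this is the integral of the predicted $\epsilon\sim t^{-1/2}$ up to time $R^4$.

Our approach has definite limits. The bound (\ref{upper}) exceeds the predicted $b^z$ by the factor $(R/b)^d$, because we count one instability at a time, although many should develop together. A growth law uniform in the volume remains open, as does a lower bound of order $R^z$ on $t(R)$ for a disordered initial state. Some noise is needed for a statement about every initial state, since a helix of amplitude $(1-k^2)^{1/2}$ is stationary at $T=0$. The restriction $n\ge4$ enters through (\ref{hardy}). For $n=2$ and $3$, vortices, hedgehogs and planar textures provide stable nonconstant solutions of (\ref{entire}). We have not treated long-range forces or fully periodic boundaries.

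In summary, a slow state of a conserved $O(n)$ field with $n\ge4$ is either ordered or unstable, and very weak noise converts the instability into dissipation. This bounds the ordering time from every initial state of bounded energy density. The bound has the exponent $2+\mu$ predicted by energy scaling, and that exponent cannot be lowered.

\begin{thebibliography}{99}
\bibitem{BR} A. J. Bray and A. D. Rutenberg, Phys.\ Rev.\ E {\bf 49}, R27 (1994), cond-mat/9303011; A. D. Rutenberg and A. J. Bray, Phys.\ Rev.\ E {\bf 51}, 5499 (1995).
\bibitem{Bray89} A. J. Bray, Phys.\ Rev.\ Lett.\ {\bf 62}, 2841 (1989).
\bibitem{CZ} A. Coniglio and M. Zannetti, Europhys.\ Lett.\ {\bf 10}, 575 (1989).
\bibitem{BH} A. J. Bray and K. Humayun, Phys.\ Rev.\ Lett.\ {\bf 68}, 1559 (1992).
\bibitem{DR} J. Das and M. Rao, cond-mat/9903052.
\bibitem{KO} R. V. Kohn and F. Otto, Commun.\ Math.\ Phys.\ {\bf 229}, 375 (2002).
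\bibitem{CNO} S. Conti, B. Niethammer and F. Otto, SIAM J. Math.\ Anal.\ {\bf 37}, 1732 (2006).
\bibitem{Conlon} J. G. Conlon, arXiv:0911.4935.
\bibitem{DGS} L. De Luca, M. Goldman and M. Strani, arXiv:1802.08082.
\bibitem{DPD} G. Da Prato and A. Debussche, Nonlinear Anal.\ {\bf 26}, 241 (1996).
\bibitem{Smyrnelis} P. Smyrnelis, Proc.\ Roy.\ Soc.\ Edinburgh A {\bf 145}, 1313 (2015), arXiv:1401.4847, where the estimate is credited to a suggestion of A. Farina.
\bibitem{Xin} Y. L. Xin, Duke Math.\ J. {\bf 47}, 609 (1980); P. F. Leung, in {\em Harmonic Maps}, Lecture Notes in Math.\ {\bf 949} (Springer, 1982), p.\ 122.
\bibitem{SU} R. Schoen and K. Uhlenbeck, Invent.\ Math.\ {\bf 78}, 89 (1984).
\bibitem{LW06} F. H. Lin and C. Y. Wang, Acta Math.\ Sinica {\bf 22}, 319 (2006). For $\xi=0$ the absence of stable solutions is known from this work and \cite{SU}.
\bibitem{KS} M. Karpukhin and D. Stern, arXiv:2207.13635.
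\bibitem{Schoen} R. Schoen, in {\em Seminar on Nonlinear Partial Differential Equations} (Springer, 1984), p.\ 321; Y. Chen and M. Struwe, Math.\ Z. {\bf 201}, 83 (1989); F. H. Lin and C. Y. Wang, Comm.\ Anal.\ Geom.\ {\bf 7}, 397 (1999).
\bibitem{EG} L. C. Evans and R. F. Gariepy, {\em Measure Theory and Fine Properties of Functions} (CRC, 1992), Sec.\ 4.7.
\bibitem{Helein} F. H\'elein, C. R. Acad.\ Sci.\ Paris {\bf 311}, 519 (1990).
\bibitem{Jin} C. Jin, R. Ge, P. Netrapalli, S. M. Kakade and M. I. Jordan, arXiv:1703.00887 and arXiv:1902.04811.
\bibitem{BT} S. Agmon and L. Nirenberg, Comm.\ Pure Appl.\ Math.\ {\bf 20}, 207 (1967); C. Bardos and L. Tartar, Arch.\ Rational Mech.\ Anal.\ {\bf 50}, 10 (1973).
\end{thebibliography}
\end{document}
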